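\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,includeheadfoot,total={6.5in,10in}]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dto}{\xrightarrow{\mathrm{d}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Stationary Law of the JSQ Diffusion]{The Stationary Law of the Join-the-Shortest Queue Diffusion: Sharp Estimates for All Values of the Heavy-traffic Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

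\begin{abstract}
Suppose that $N$ unit-rate exponential servers are fed by a Poisson stream of rate $N-\beta\sqrt N$ and that every task joins a shortest queue. The scaled numbers of idle servers and of waiting tasks converge to a degenerate reflected diffusion $(-Q_1,Q_2)$. Banerjee and Mukherjee bounded the stationary tail of $Q_2$ for sufficiently large and sufficiently small $\beta$, with unspecified constants in the exponents, and asked what happens in between.

We prove that for every $\beta>0$ and $y>0$ the stationary density of $Q_2$ is proportional to $y^{\alpha-1}(b+y)^{2-\alpha}\e^{-\beta y}$, up to a factor $\exp\{O(b^{-1}(b+y)^{-1})\}$ with an absolute implied constant. Here $b=\sqrt{1+\beta^2}$, and $\alpha\in(0,1)$ is the root of an explicit equation. Consequences include the exact tail asymptotics of both coordinates, a formula for the tail of $Q_2$ with relative error $O(\beta^{-2})$ at all levels as $\beta\to\infty$, a limit law for $\log Q_2$ in that regime, and the exact rate of convergence to the Gamma limit as $\beta\to0$. The proofs rest on an exact representation of the stationary law by a one-dimensional reflected process.
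\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Fix $\beta>0$ and a standard Brownian motion $W$. We study the process on $(-\infty,0]\times(0,\infty)$ given by
\begin{equation}\label{eq:sde}
\begin{split}
Q_1(t)&=Q_1(0)+\sqrt2W(t)-\beta t+\int_0^t(Q_2(s)-Q_1(s))\,ds-L(t),\\
Q_2(t)&=Q_2(0)-\int_0^tQ_2(s)\,ds+L(t),
\end{split}
\end{equation}
where $L$ is continuous and nondecreasing, starts at zero, and grows only when $Q_1=0$. It has a unique stationary distribution $\pi$, and $(Q_1(\infty),Q_2(\infty))$ denotes a random vector with this law. Our aim is to determine the shape of $\pi$ simultaneously for all $\beta$.

Eschenfeldt and Gamarnik~\cite{EG18} obtained \eqref{eq:sde} as the limit of $N$ parallel queues under the Join-the-Shortest Queue (JSQ) policy in the Halfin--Whitt regime~\cite{HW81}, where the spare capacity is $\beta\sqrt N$. On the scale $\sqrt N$, the coordinate $-Q_1$ counts idle servers and $Q_2$ counts servers with a waiting task. Braverman proved exponential ergodicity of the diffusion and convergence of the stationary laws of the queueing systems to $\pi$~\cite{Br20}, and later a rate for this convergence with finite buffers~\cite{Br23}. You~\cite{You26} recently showed that $\pi$ is also the stationary limit for a large class of policies that give priority to idle servers.

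The most precise information on $\pi$ that we know of is due to Banerjee and Mukherjee, who analyzed regeneration cycles of \eqref{eq:sde}. In~\cite{BM19} they proved Gaussian tail bounds for $Q_1(\infty)$ and exponential tail bounds for $Q_2(\infty)$, with different rates in the upper and lower bounds. In~\cite{BM20} they studied the dependence on $\beta$. Their Theorem 2.1 says that, for large $\beta$ and $y$ above a doubly exponentially small threshold, $\pi(Q_2(\infty)\ge y)$ lies between two expressions of the form
\begin{equation}\label{eq:old}
C_1^{\pm}\,\e^{-C_2^{\pm}\beta^2}\Big(1+\log_+\frac1{\beta y}\Big)\e^{-C_2^{\pm}\beta y}
\end{equation}
with unspecified constants $C_1^\pm,C_2^\pm$. It follows that $\E_\pi Q_2(\infty)=\e^{-\Theta(\beta^2)}$, although $Q_2(\infty)$ is typically doubly exponentially small. They call this intermittency. For small $\beta$ they proved exponential tail bounds at levels above a multiple of $1/\beta$, and showed that $\beta Q_2(\infty)$ converges to the Gamma$(2)$ law as $\beta\to0$. The same law appears in the super-Halfin--Whitt window~\cite{ZBM,You26}. Intermediate values of $\beta$ were left open in~\cite[Remark 2]{BM20}.

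The closest later work is that of Pang and You~\cite{PY26}, who replace $W$ by a stable process of index in $(1,2)$. For fixed $\beta$ they construct the invariant law by a pathwise recursion and find its exact tails. Their queue tail is exponential, with a polynomial prefactor whose power is half the index. Their theorems do not include Brownian noise, but formally setting the index equal to $2$ predicts the tail $y\e^{-\beta y}$ proved below.

\subsection{Key contributions and our approach}
Put $b=\sqrt{1+\beta^2}$. Our main result, Theorem~\ref{thm:main}, is that $Q_2(\infty)$ has density
\[
f_\beta(y)=A_\beta\,y^{\alpha-1}(b+y)^{2-\alpha}\e^{-\beta y}\exp\Big\{O\Big(\frac1{b(b+y)}\Big)\Big\}
\qquad\text{for all }\beta>0,\ y>0.
\]
The exponent $\alpha=\alpha(\beta)$ is defined in \eqref{eq:alpha}. The last factor is bounded above and below by absolute constants, and it tends to one as soon as either $\beta$ or $y$ tends to infinity. For large $\beta$ this turns the bounds \eqref{eq:old} into asymptotic equalities. With $\varphi$ the standard normal density, we obtain
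\[
\pi(Q_2(\infty)\ge y)\sim\beta\varphi(\beta)\Big(1+\frac y\beta\Big)^2\int_{\beta y}^\infty\frac{\e^{-u}}u\,du,
\qquad \E_\pi Q_2(\infty)\sim\varphi(\beta),
\]
the first uniformly in $y\ge\exp(-\beta^{-3}\e^{\beta^2/2})$. A variant holds for all $y>0$. For fixed $\beta$ we find that the tail of $Q_1(\infty)$ is smaller than that of the normal law with mean $-\beta$ and variance one by a factor of order $(\log x)^{-\alpha}$. For small $\beta$ we show that the Wasserstein distance from $\beta Q_2(\infty)$ to its limit is $4\beta^2\log(1/\beta)+O(\beta^2)$.

The proof has three steps. First, we integrate $\pi$ in the idleness variable. This replaces the oblique reflection by a Robin boundary condition and leaves a one-dimensional parabolic equation in which $-\log y$ is the time. It leads to an exact Feynman--Kac formula for $\pi$. Second, the maximum principle bounds the hazard rate of $-Q_1(\infty)$ given $Q_2(\infty)$. Third, we integrate the parabolic equation against an eigenfunction of the Ornstein--Uhlenbeck operator. The result is a first-order differential equation in $y$, whose coefficients are controlled by the hazard rate bounds.

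Several ingredients come from elsewhere. Lemma~\ref{lem:bar} is a form of the basic adjoint relation of Harrison and Williams~\cite{HaWi87}, and the moment identities \eqref{eq:mom} are from~\cite{BM20}. Weighting by idleness, and recovering the joint law from the queue marginal as we do for the idleness tail in \eqref{eq:free}, have counterparts in~\cite{PY26}. Starting a reflected process at time $-\infty$ goes back to Loynes~\cite{Loy62}. Comparison of logarithmic derivatives and testing against a principal eigenfunction are standard devices for parabolic equations.

\subsection{Organization and notation}
Section~\ref{sec:main} states the results, and Section~\ref{sec:overview} describes the representation of $\pi$. Section~\ref{sec:general} proves the estimates that hold for every $\beta$. Section~\ref{sec:regimes} treats large and small $\beta$. Appendix~\ref{app:known} lists the results we quote, and Appendices~\ref{app:aux} and~\ref{app:eigen} contain the proofs of auxiliary lemmas.

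Unless stated otherwise, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ are absolute. We write $u\sim v$ if $u/v\to1$, $x_+=\max\{x,0\}$, and $\dto$ for convergence in distribution. The random variable $\gamma_a$ has the Gamma density $u^{a-1}\e^{-u}/\Gamma(a)$, and $E_1(x)=\int_x^\infty u^{-1}\e^{-u}du$. Subscripts $x$ and $y$ denote partial derivatives.

\section{Main results}\label{sec:main}

For $\beta>0$, let $b=\sqrt{1+\beta^2}$ and let $\alpha=\alpha(\beta)$ be the unique number in $(0,1)$ such that
\begin{equation}\label{eq:alpha}
\int_0^\infty u^{-\alpha}(u-\beta)\varphi(u-\beta)\,du=0.
\end{equation}
Lemma~\ref{lem:alpha} shows that $\alpha$ is well defined and continuous in $\beta$, that $\alpha\asymp b\,\e^{-\beta^2/2}$, and that $\alpha\to1$ as $\beta\to0$.

\subsection{Estimates valid for every $\beta$}
The three theorems below are proved in Subsection~\ref{ssec:proofs}.

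\begin{theorem}\label{thm:main}
For every $\beta>0$, the law of $Q_2(\infty)$ has a smooth positive density $f_\beta$ on $(0,\infty)$. There are numbers $A_\beta\asymp\beta^2b^{-3}\e^{-\beta^2/2}$ and an absolute constant $C$ such that
\begin{equation}\label{eq:main}
\bigg|\log\frac{f_\beta(y)}{A_\beta\,y^{\alpha-1}(b+y)^{2-\alpha}\e^{-\beta y}}\bigg|\le\frac{C}{b(b+y)}
\qquad\text{for all }\beta>0,\ y>0.
\end{equation}
\end{theorem}

The next inequalities contain no unspecified constants.

\begin{theorem}\label{thm:order}
Let $\beta>0$.
\begin{itemize}
\item[(i)] The function $y^{1-\alpha}\e^{\beta y}f_\beta(y)$ is nondecreasing, and $y^{-1}\e^{\beta y}f_\beta(y)$ is nonincreasing. Thus $\gamma_\alpha\le\beta Q_2(\infty)\le\gamma_2$ in the likelihood ratio order, and hence in the usual stochastic order.
\item[(ii)] The law $\pi$ has a smooth density, and for all $x\ge0$ and $y>0$,
\[
\e^{-xy-x^2}\le\pi\big(Q_1(\infty)<-x\,\big|\,Q_2(\infty)=y\big)\le\e^{-xy-(x-\beta)_+^2/2}.
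\]
\end{itemize}
\end{theorem}

For fixed $\beta$ we obtain the exact form of both tails considered in~\cite[Theorem 2.1]{BM19}.

\begin{theorem}\label{thm:tails}
Fix $\beta>0$. The limit $a_\beta=\lim_{y\downarrow0}y^{1-\alpha}f_\beta(y)$ exists in $(0,\infty)$. As $x\to\infty$,
\[
\pi(Q_2(\infty)>x)\sim\frac{A_\beta}{\beta}\,x\e^{-\beta x},\qquad
\pi(Q_1(\infty)<-x)\sim K_\beta\,\frac{\varphi(x-\beta)}{x(\log x)^{\alpha}},
\]
where $K_\beta=a_\beta\Gamma(\alpha)\int_0^\infty(\beta+r)r^{-\alpha}\e^{-\beta r-r^2/2}dr$.
\end{theorem}

\begin{remark}[The intermediate regime]
By Theorem~\ref{thm:main}, one profile describes every $\beta$. The density behaves like a Gamma density of shape $\alpha$ for $y\ll b$, and like one of shape $2$ for $y\gg b$. The first part carries the mass when $\beta$ is large, and the second when $\beta$ is small. In particular, the density is unbounded at zero for every $\beta>0$, so this feature does not appear at some critical value. We have not optimized $C$, and we have no closed form for $A_\beta$ at a fixed $\beta$.
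\end{remark}

\subsection{Large-$\beta$ regime and asymptotics}
The following theorem sharpens~\cite[Theorem 2.1]{BM20} and removes its restriction on $y$. It is proved, with its corollary, in Subsection~\ref{ssec:large}.

\begin{theorem}\label{thm:large}
As $\beta\to\infty$, we have $\alpha=(1+O(\beta^{-2}))\beta\varphi(\beta)$ and $A_\beta=(1+O(\beta^{-2}))\varphi(\beta)/\beta$. Uniformly in $y>0$,
\begin{equation}\label{eq:large1}
\pi(Q_2(\infty)\ge y)=(1+O(\beta^{-2}))\Big(1+\frac y\beta\Big)^{2-\alpha}\prob(\gamma_\alpha\ge\beta y).
\end{equation}
Uniformly in $y\ge\exp(-\beta^{-3}\e^{\beta^2/2})$,
\begin{equation}\label{eq:large2}
\pi(Q_2(\infty)\ge y)=(1+O(\beta^{-2}))\,\beta\varphi(\beta)\Big(1+\frac y\beta\Big)^{2}E_1(\beta y).
\end{equation}
\end{theorem}

This identifies both scales in the intermittency result of~\cite[Corollary 2.2]{BM20}.

\begin{corollary}\label{cor:inter}
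As $\beta\to\infty$, the following hold.
\begin{itemize}
\item[(i)] For $p>0$, $\E_\pi Q_2(\infty)^p=(1+O(\beta^{-2}))\,\Gamma(p)\beta^{1-p}\varphi(\beta)$, with an implied constant depending on $p$.
\item[(ii)] $-\beta\varphi(\beta)\log Q_2(\infty)\dto\gamma_1$.
\item[(iii)] The probability $\pi\big(Q_2(\infty)\ge\exp(-\e^{c\beta^2})\big)$ is asymptotic to $\beta\varphi(\beta)\e^{c\beta^2}$ if $0<c<1/2$, and tends to one if $c\ge1/2$.
\end{itemize}
\end{corollary}

\subsection{Small-$\beta$ regime and asymptotics}
Our last theorem refines~\cite[Theorems 2.5--2.7]{BM20} and is proved in Subsection~\ref{ssec:small}. Let $d_W$ be the Wasserstein distance of order one.

\begin{theorem}\label{thm:small}
As $\beta\to0$, we have $A_\beta=\beta^2(1+O(\beta))$ and
\[
\E_\pi Q_2(\infty)=\frac2\beta-4\beta\log\frac1\beta+O(\beta),\qquad
d_W(\beta Q_2(\infty),\gamma_2)=4\beta^2\log\frac1\beta+O(\beta^2).
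\]
Moreover, $(-Q_1(\infty)/\beta,\ \beta Q_2(\infty))\dto(\gamma_1/\gamma_2,\ \gamma_2)$, where $\gamma_1$ and $\gamma_2$ are independent. For all $\beta\le1$ and $x\ge0$,
\begin{equation}\label{eq:smallQ1}
\pi(Q_1(\infty)<-x)\le C\beta^2\big(1+(\beta+x)^{-2}\big)\e^{-(x-\beta)_+^2/2}.
\end{equation}
\end{theorem}

\section{Brief overview of the Feynman--Kac approach}\label{sec:overview}

From now on, write $(X,Y)=(-Q_1(\infty),Q_2(\infty))$ and $f=f_\beta$. The process $(-Q_1,Q_2)$ is reflected at $x=0$ in the direction $(1,1)$, and its generator in the interior is
\[
\cL=\partial_x^2+(\beta-x-y)\partial_x-y\partial_y.
\]
We work with the finite measure
\[
\mu(dx,dy)=\prob(X>x,\ Y\in dy)\,dx,\qquad\text{so that}\qquad\int g\,d\mu=\E\int_0^Xg(x,Y)\,dx.
\]
Since $Q_1$ has quadratic variation $2t$, the occupation time formula gives $\prob(X=0)=0$. Hence $\mu$ is nonzero and determines $\pi$. We shall see that $\mu$ has a density $G(x,y)/y$, where
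\begin{equation}\label{eq:pde}
\cP G:=G_{xx}+(x+y-\beta)G_x+yG_y=0,\qquad G_x(0,y)+yG(0,y)=0.
\end{equation}
This is a parabolic equation in the time $t=-\log y$. It has no initial condition, because $t$ ranges over all of $\R$. The following construction selects the right solution.

Let $B$ be a two-sided Brownian motion. For $t\in\R$, put
\begin{equation}\label{eq:Z}
\xi_t=\sqrt2\int_{-\infty}^t\e^u\,dB_u-\beta\e^t-t,\qquad
Z_t=\e^{-t}\sup_{u\le t}(\xi_t-\xi_u),\qquad I_t=\int_{-\infty}^tZ_u\,du.
\end{equation}
By Skorokhod's formula, $Z$ is the solution, started at time $-\infty$ and reflected at zero, of
\begin{equation}\label{eq:Zsde}
dZ_t=\sqrt2\,dB_t-(\beta+\e^{-t}+Z_t)\,dt+d\ell_t.
\end{equation}
In contrast with \eqref{eq:sde}, the regulator $\ell$ does not drive a second coordinate.

\begin{lemma}\label{lem:Z}
For all $t\in\R$ and $\theta>0$, we have $\prob(Z_t>0)=1$ and $\E\e^{\theta I_t}<\infty$.
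\end{lemma}

\begin{theorem}\label{thm:rep}
For every $\beta>0$ there is $A_\beta\in(0,\infty)$ such that
\begin{equation}\label{eq:rep}
\mu(dx,dy)=A_\beta\,\e^{\beta(x-y)}\,\E\big[\e^{\beta I_t};\ Z_t\in dx\big]\,dy,\qquad t=-\log y.
\end{equation}
\end{theorem}

Lemma~\ref{lem:Z} is proved in Appendix~\ref{app:aux}, and Theorem~\ref{thm:rep} in Subsection~\ref{ssec:rep}. The constant in \eqref{eq:rep} will turn out to be the one in Theorem~\ref{thm:main}.

\section{Analysis for general $\beta$}\label{sec:general}

\subsection{Proof of the representation}\label{ssec:rep}
We begin with a stationarity identity from which the local time has been eliminated.

\begin{lemma}\label{lem:bar}
Let $v$ be smooth on $[0,\infty)\times(0,\infty)$. Suppose that $|v|$, $|\cL v-v|$ and $|(v_x+\beta v)(0,\cdot)|$ are bounded by polynomials. Then
\[
\int(\cL v-v)\,d\mu+\E\big[(v_x+\beta v)(0,Y)\big]=0.
\]
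\end{lemma}

\begin{proof}
Put $u(x,y)=\int_0^xv(z,y)\,dz-\int_0^yv(0,z)\,dz$. Direct differentiation gives
\[
(u_x+u_y)(0,y)=0,\qquad \cL u(0,y)=(v_x+\beta v)(0,y),\qquad \partial_x\cL u=\cL v-v.
\]
Apply It\^o's formula to $u(-Q_1,Q_2)$ in stationarity. The $dL$ term vanishes by the first equality. The functions $u$, $u_x$ and $\cL u$ are polynomially bounded, and $\pi$ has all moments by Theorem~\ref{thm:BM}. So the stochastic integral is a martingale and $\E\,\cL u(X,Y)=0$. The other two equalities turn this into the assertion.
\end{proof}

The choices $v=y^n$ and $v=xy^n$, for integers $n\ge0$, give two identities from the proof of~\cite[Theorem 2.7]{BM20}:
\begin{equation}\label{eq:mom}
(n+1)\E[XY^n]=\beta\E Y^n,\qquad
\frac{n+2}2\,\E[X^2Y^n]=\E Y^n+\beta\E[XY^n]-\E[XY^{n+1}].
\end{equation}

Next we build test functions for which the boundary term in Lemma~\ref{lem:bar} vanishes. Let $Z^{s,x}$ solve \eqref{eq:Zsde} on $[s,\infty)$ with $Z^{s,x}_s=x$. For nonnegative $g\in C_c^\infty((0,\infty)^2)$, define
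\begin{align}
U(x,\e^{-s})&=\E\int_s^\infty\exp\Big(\beta\int_s^tZ^{s,x}_u\,du\Big)\,g(Z_t^{s,x},\e^{-t})\,\e^{-t}\,dt,\label{eq:U}\\
U_\infty(g)&=\E\int_{\R}\e^{\beta I_t}g(Z_t,\e^{-t})\,\e^{-t}\,dt.\nonumber
\end{align}
When $s$ is very negative, the drift in \eqref{eq:Zsde} erases the starting point almost at once. The next lemma, proved in Appendix~\ref{app:aux}, makes this precise.

\begin{lemma}\label{lem:U}
The function $U$ vanishes for small $y$, and $\e^{-\beta x}U$ is bounded. As $y\to\infty$, $U(x,y)\to U_\infty(g)$ uniformly for $x$ in bounded sets. The function $w=\e^{\beta(y-x)}U$ is smooth on $[0,\infty)\times(0,\infty)$ and satisfies
\begin{equation}\label{eq:w}
\cL w=-y\e^{\beta(y-x)}g,\qquad (w_x+\beta w)(0,y)=0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Let $\chi_n(y)=\e^{-\beta y}\sum_{k=0}^n(\beta y)^k/k!$ and $v=\chi_nw/y$. Since $\chi_n'=-\beta^{n+1}y^n\e^{-\beta y}/n!$, equation \eqref{eq:w} gives
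\[
\cL v-v=-\chi_n\e^{\beta(y-x)}g+\frac{\beta^{n+1}}{n!}\,y^n\e^{-\beta x}U,\qquad (v_x+\beta v)(0,y)=0.
\]
Both $v$ and $\cL v-v$ are polynomially bounded, by Lemma~\ref{lem:U}. Hence Lemma~\ref{lem:bar} yields
\begin{equation}\label{eq:cut}
\int\chi_n\e^{\beta(y-x)}g\,d\mu=\frac{\beta^{n+1}}{n!}\int y^n\e^{-\beta x}U\,d\mu.
\end{equation}

Let $\mu_n$ be the probability measure proportional to $y^n\mu(dx,dy)$. By \eqref{eq:mom}, for every $K>0$,
\[
\int x\,d\mu_n=\frac{\E[X^2Y^n]}{2\E[XY^n]}\le\beta+\frac1\beta,\qquad
\mu_n(y\le K)\le\frac{(n+1)K^n}{\E Y^n}.
\]
The last expression tends to zero, because $Y$ is unbounded by Theorem~\ref{thm:BM}. Lemma~\ref{lem:U} therefore gives $\int\e^{-\beta x}|U-U_\infty(g)|\,d\mu_n\to0$. Also $\int\e^{-\beta x}d\mu_n\ge\e^{-1-\beta^2}$ by Jensen's inequality. Thus the right side of \eqref{eq:cut} equals
\[
c_n\big(U_\infty(g)+o(1)\big),\qquad\text{where}\quad c_n=\frac{\beta^{n+1}}{n!}\int y^n\e^{-\beta x}\,d\mu
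\]
does not depend on $g$. The left side converges to a finite limit, since $\chi_n\uparrow1$. By Lemma~\ref{lem:Z} there is a $g$ with $U_\infty(g)>0$, so $c_n$ converges to some $A_\beta\in[0,\infty)$. For every $g$ we then have
\begin{equation}\label{eq:rep2}
\int\e^{\beta(y-x)}g\,d\mu=A_\beta\,U_\infty(g).
\end{equation}
As $\mu\ne0$, we must have $A_\beta>0$. Neither side of \eqref{eq:rep} charges $\{x=0\}$, so \eqref{eq:rep} follows.
\end{proof}

\subsection{Hazard rate estimates}
For $Q_2$ to fall to a small level $y$, the idleness must stay positive for a time of about $\log(1/y)$. During most of this time it is close to an Ornstein--Uhlenbeck process centered at $\beta$. This suggests a role for the principal eigenvalue of that process killed at zero. The eigenvalue is $\alpha$, and the eigenfunction is the function $\psi$ below. The next two lemmas, proved in Appendix~\ref{app:eigen}, contain all that we use about them.

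\begin{lemma}\label{lem:alpha}
Equation \eqref{eq:alpha} has a unique root $\alpha\in(0,1)$, which is continuous in $\beta$. We have $1-\alpha=O(\beta)$, and $\alpha=(1+O(\beta^{-2}))\beta\varphi(\beta)$ as $\beta\to\infty$. Consequently, $\alpha\asymp b\,\e^{-\beta^2/2}$ on $(0,\infty)$.
\end{lemma}

For $x\ge0$, define
\[
\omega(x)=\frac{\int_0^\infty\e^{-xu}u^{-\alpha}\varphi(u-\beta)\,du}{\int_0^\infty u^{-\alpha}\varphi(u-\beta)\,du},\qquad
\psi(x)=\int_0^x\omega(z)\,dz,\qquad \rho(x)=\frac{\alpha\psi(x)}{\omega(x)}.
\]

\begin{lemma}\label{lem:omega}
The following hold for all $x\ge0$.
\begin{itemize}
\item[(i)] $\omega(0)=1$, $\ \omega'=(x-\beta)\omega-\alpha\psi$, and $\omega''+(\beta-x)\omega'=(1-\alpha)\omega$.
\item[(ii)] $\rho(0)=0$, $\ \alpha\le\rho'\le1$, and $\rho''+(x-\beta-2\rho)\rho'+\rho=0$.
\item[(iii)] $\e^{-\beta x}\le\omega(x)\le\e^{-\beta\bar x+\bar x^2/2}$, where $\bar x=\min\{x,\beta\}$, and $\int_0^x\rho\ge(x-\beta)_+^2/2$.
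\item[(iv)] $0\le\psi(x)-x\omega(x)\le\beta x^2/2$.
\end{itemize}
\end{lemma}

To use the maximum principle we need an initial condition for \eqref{eq:pde}. The representation allows us to impose a convenient one at $y=R$ and then let $R\to\infty$. The proof of the following lemma is in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:approx}
For each $R>0$ there is a positive solution $G^R$ of \eqref{eq:pde} on $[0,\infty)\times(0,R]$, smooth for $y<R$, with
\[
G^R(x,R)=R^2\e^{-\beta R-Rx-x^2}.
\]
For each $\epsilon>0$, the functions $G^R$ and $G^R_x/(1+x)$ are continuous and bounded on $[0,\infty)\times[\epsilon,R]$. As $R\to\infty$, the measures $A_\beta y^{-1}G^R\,dx\,dy$ converge vaguely to $\mu$ on $(0,\infty)^2$.
\end{lemma}

\begin{proposition}\label{prop:hazard}
There is a smooth positive solution $G$ of \eqref{eq:pde} on $[0,\infty)\times(0,\infty)$ such that $\prob(X>x,\,Y\in dy)=y^{-1}G(x,y)\,dy$ for every $x\ge0$. It satisfies
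\begin{gather}
y+\rho(x)\le-\frac{G_x(x,y)}{G(x,y)}\le y+2x,\label{eq:hazard}\\
\alpha\le y\,\frac{d}{dy}\log G(0,y)+\beta y\le2.\label{eq:shape}
\end{gather}
\end{proposition}

\begin{proof}
We first prove both inequalities for $G^R$. For a smooth function $a(x,y)$, put $V=G^R_x+aG^R$. Differentiating \eqref{eq:pde} gives $\cP G^R_x=-G^R_x$. It follows that
\[
\cP V+(1-2a_x)V=\cN[a]\,G^R,\qquad \cN[a]:=a_{xx}+(x+y-\beta-2a)a_x+a+ya_y.
\]
By direct computation and Lemma~\ref{lem:omega}(ii),
\[
\cN[y+2x]=-4x-2\beta\le0,\qquad \cN[y+\rho(x)]=y(2-\rho'(x))\ge0.
\]
For both choices of $a$, the boundary condition gives $V(0,y)=0$. At $y=R$ we have $V=0$ for the first choice and $V=(\rho(x)-2x)G^R\le0$ for the second.

In both cases $|1-2a_x|\le3$, and $V$ grows at most linearly in $x$ on $[0,\infty)\times[\epsilon,R]$. For large $M$, the function $\Psi=y^{-M}(1+x^2)$ satisfies $\cP\Psi+3\Psi<0$ on this strip. Apply the maximum principle on $[0,K]\times[\epsilon,R]$, in the time $-\log y$, to $V+\delta\Psi$ in the first case and to $-V+\delta\Psi$ in the second. Letting $K\to\infty$ and then $\delta\downarrow0$, we get $V\ge0$ in the first case and $V\le0$ in the second. This is \eqref{eq:hazard} for $G^R$.

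Let $r=-G^R_x/G^R$. Both bounds in \eqref{eq:hazard} are attained at $x=0$, so $r(0,y)=y$ and $\alpha\le r_x(0,y)\le2$. Since $G^R_{xx}/G^R=r^2-r_x$, equation \eqref{eq:pde} at $x=0$ reads
\[
y\,\frac d{dy}\log G^R(0,y)=r_x(0,y)-\beta y.
\]
This is \eqref{eq:shape} for $G^R$.

By these two inequalities, $\log G^R-\log G^R(0,1)$ is bounded on each compact subset of $[0,\infty)\times(0,\infty)$, uniformly for large $R$. Vague convergence to the nonzero finite measure $\mu$ then forces $\log G^R(0,1)$ to stay bounded. By (P2) in Appendix~\ref{app:known}, a subsequence of $A_\beta G^R$ converges locally uniformly with all derivatives. The limit $G$ is positive and satisfies \eqref{eq:pde}, \eqref{eq:hazard} and \eqref{eq:shape}, and $G/y$ is a density of $\mu$. Finally, for a compact interval $\Delta\subset(0,\infty)$, we have $\prob(X>x,Y\in\Delta)=\int_\Delta y^{-1}G(x,y)\,dy$ for almost every $x$. By right-continuity this holds for every $x\ge0$.
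\end{proof}

\subsection{Proofs of the main results}\label{ssec:proofs}
Since $\prob(X=0)=0$, Proposition~\ref{prop:hazard} shows that $(X,Y)$ has density $-G_x/y$, and that
\[
f(y)=\frac{G(0,y)}y,\qquad S(x,y):=\prob(X>x\mid Y=y)=\frac{G(x,y)}{G(0,y)}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Part (i) restates \eqref{eq:shape}. Integrating \eqref{eq:hazard} in $x$ and using Lemma~\ref{lem:omega}(iii) gives
\begin{equation}\label{eq:S}
\e^{-xy-x^2}\le S(x,y)\le\e^{-xy-(x-\beta)_+^2/2},
\end{equation}
which is part (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\sigma=b+y$, and note that $\sigma\ge b\ge1$. Define
\[
m_k(y)=\int_0^\infty x^kS\omega\,dx\quad(k=0,1),\qquad
q(y)=\int_0^\infty S\,(\psi-x\omega)\,dx,
\]
and let $J(y)=\int_0^\infty G\omega\,dx=yf(y)m_0(y)$.

\smallskip\noindent\emph{Step 1: a differential equation for $J$.}
With $D=x+y-\beta$, equation \eqref{eq:pde} reads $yG_y=G-(G_x+DG)_x$. Multiply by $\omega$ and integrate by parts twice. The boundary term at $x=0$ is $(G_x+DG)\omega-G\omega'=-\beta G+\beta G=0$. By Lemma~\ref{lem:omega}(i),
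\[
yJ'=J-\int_0^\infty G\,(\omega''-D\omega')\,dx=\alpha J+y\int_0^\infty G\omega'\,dx.
\]
To justify this, integrate first over $[0,K]\times[y_1,y_2]$ and let $K\to\infty$. By \eqref{eq:hazard} and \eqref{eq:S}, $G$ and $G_x$ have Gaussian decay in $x$, locally uniformly in $y$. Now substitute $\omega'=-\beta\omega+(1-\alpha)x\omega-\alpha(\psi-x\omega)$ to obtain
\begin{equation}\label{eq:ode}
(\log J)'=\frac\alpha y-\beta+(1-\alpha)\frac{m_1}{m_0}-\alpha\frac q{m_0}.
\end{equation}

\smallskip\noindent\emph{Step 2: estimates of $m_0$ and $m_1$.}
By \eqref{eq:S} and Lemma~\ref{lem:omega}(iii),
\begin{equation}\label{eq:Somega}
\e^{-(\beta+y)x-x^2}\le S\omega\le\e^{-yx-\Lambda(x)},\qquad \Lambda(x):=\int_0^x|u-\beta|\,du.
\end{equation}
Since $\Lambda(x)\ge\beta x-x^2/2$ and $0\le b-\beta\le1/b$, this gives $|\log(S\omega)+\sigma x|\le x/b+x^2$. Next, $\Lambda(x)\ge\beta x/2$ for $x\le\beta$, and $\Lambda(x)\ge x^2/4$ for $x\ge\beta$. Using $x^2\ge x-1/4$ and $b\le\beta+1$, we get
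\[
\Lambda(x)\ge\frac{\beta x+x^2}8\ge\frac{bx}8-\frac1{32},
\]
so $S\omega\le2\e^{-\sigma x/8}$. The inequality $|\e^u-\e^v|\le|u-v|\max\{\e^u,\e^v\}$ now yields
\[
|S\omega-\e^{-\sigma x}|\le2\,(x/b+x^2)\,\e^{-\sigma x/8}.
\]
Integrating, and using $\sigma\ge b$, we find $|\sigma^{k+1}m_k-1|\le C/(b\sigma)$ for $k=0,1$. Integrating the lower bound in \eqref{eq:Somega} over $[0,1/\sigma]$ gives $\sigma m_0\ge\e^{-2}$. Therefore
\begin{equation}\label{eq:m}
|\log(\sigma m_0)|\le\frac C{b\sigma},\qquad \Big|\frac{m_1}{m_0}-\frac1\sigma\Big|\le\frac C{b\sigma^2}.
\end{equation}

\smallskip\noindent\emph{Step 3: estimate of $q$.}
By Lemma~\ref{lem:omega}(iv) and \eqref{eq:S},
\[
0\le q\le\frac\beta2\int_0^\infty x^2\e^{-xy-(x-\beta)_+^2/2}\,dx\le Cb\min\{b^3,y^{-3}\}\le\frac{Cb^7}{\sigma^3}.
\]
By Lemma~\ref{lem:alpha}, $\alpha b^8$ is bounded. Hence $0\le\alpha q/m_0\le C/(b\sigma^2)$.

\smallskip\noindent\emph{Step 4: integration.}
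Inserting Steps 2 and 3 in \eqref{eq:ode} gives
\[
\bigg|\frac d{dy}\log\frac{J(y)}{y^\alpha\sigma^{1-\alpha}\e^{-\beta y}}\bigg|\le\frac C{b(b+y)^2}.
\]
So the logarithm has a finite limit $\log A$ as $y\to\infty$, and differs from this limit by at most $C/(b\sigma)$. Since $f=J/(ym_0)$, the first bound in \eqref{eq:m} proves \eqref{eq:main} with $A$ in place of $A_\beta$.

To identify $A$, note that \eqref{eq:rep} gives, for almost every $y$,
\[
f(y)\int_0^\infty\e^{-\beta x}S(x,y)\,dx=A_\beta\,\e^{-\beta y}\,\E\e^{\beta I_{-\log y}}.
\]
As $y\to\infty$, the integral is asymptotic to $1/y$ by \eqref{eq:S}, and the expectation tends to one by Lemma~\ref{lem:Z} and dominated convergence. Thus $A=A_\beta$.

Finally, $\int f=1$ and $\sigma^{2-\alpha}\asymp b^{2-\alpha}+y^{2-\alpha}$ give
\[
A_\beta^{-1}\asymp b^{2}(b\beta)^{-\alpha}\Gamma(\alpha)+\beta^{-2}.
\]
For $\beta\le1$, $\alpha$ is bounded away from zero, and the right side is of order $\beta^{-2}$. For $\beta\ge1$, we have $(b\beta)^\alpha\asymp1$, and the right side is of order $b^2/\alpha\asymp b\,\e^{\beta^2/2}$. In both cases $A_\beta\asymp\beta^2b^{-3}\e^{-\beta^2/2}$.
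\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
In this proof constants may depend on $\beta$. The limit $a_\beta$ exists by Theorem~\ref{thm:order}(i). Theorem~\ref{thm:main} shows that it lies in $(0,\infty)$, that $f(y)\le Cy^{\alpha-1}$ for all $y>0$, and that $f(y)\sim A_\beta y\e^{-\beta y}$ as $y\to\infty$. The last fact gives the tail of $Y$.

For the tail of $X$, fix $z\ge2$ and put
\[
s_t=\sqrt{1-\e^{-2t}},\qquad \zeta_t(y)=\frac{z+(\beta+yt)\e^{-t}}{s_t},\qquad
k_t(x,y)=\frac1{s_t}\,\varphi\Big(\zeta_t(y)-\frac{x\e^{-t}}{s_t}\Big).
\]
Under the unreflected dynamics started at $(x,y)$, the first coordinate at time $t$ is normal with mean $\beta+(x-\beta-yt)\e^{-t}$ and variance $s_t^2$. Its density at $\beta+z$ is $k_t(x,y)$, so $\partial_tk_t=\cL k_t$. Lemma~\ref{lem:bar} with $v=\int_\epsilon^T\e^{-t}k_t\,dt$ gives
\[
\e^{-\epsilon}\!\int k_\epsilon\,d\mu-\e^{-T}\!\int k_T\,d\mu=\E\int_\epsilon^T\e^{-t}\big((\partial_x+\beta)k_t\big)(0,Y)\,dt.
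\]
The random variable $\e^{-t}\int_0^Xk_t(x,Y)\,dx$ is the standard normal mass of $[\zeta_t-X\e^{-t}/s_t,\ \zeta_t]$, where $\zeta_t=\zeta_t(Y)$. Almost surely it tends to zero as $t\to\infty$, and to $\mathbf 1_{[X>\beta+z]}$ as $t\to0$. By bounded and monotone convergence,
\begin{equation}\label{eq:free}
\prob(X>\beta+z)=\E\int_0^\infty\frac{\e^{-t}}{s_t}\Big(\beta+\frac{\zeta_t\e^{-t}}{s_t}\Big)\varphi(\zeta_t)\,dt.
\end{equation}
Substitute $r=z\e^{-t}$, and write $s^2=1-r^2/z^2$ and $h=r(\beta+y\log(z/r))\ge0$. Then
\begin{multline*}
\frac{z\,\prob(X>\beta+z)}{\varphi(z)}\\
=\int_0^\infty\!\!\int_0^z\Big(\frac\beta s+\frac{r(1+h/z^2)}{s^3}\Big)
\exp\Big\{-\frac1{s^2}\Big(\frac{r^2}2+h+\frac{h^2}{2z^2}\Big)\Big\}\,dr\,f(y)\,dy.
\end{multline*}
We use $(1+h)\e^{-h}\le2\e^{-h/2}$. For $r>\sqrt z$, the inner integrand is at most $C(\beta+r)\e^{-r^2/4}$, because $s^{-3}\e^{-1/(4s^2)}$ is bounded. This range contributes $O(\e^{-z/5})$.

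For $r\le\sqrt z$, we have $s^2\ge1/2$ and $\log(z/r)\ge\frac12\log z$. Substitute $y=\eta/\log z$ and multiply by $(\log z)^\alpha$. The resulting integrand in $(r,\eta)$ is at most $C\eta^{\alpha-1}(\beta+r)\e^{-r^2/2-r\eta/4}$, which is integrable because $0<\alpha<1$. As $z\to\infty$, it converges pointwise to
\[
a_\beta\,\eta^{\alpha-1}(\beta+r)\,\e^{-r^2/2-\beta r-r\eta},
\]
whose integral is $K_\beta$. Dominated convergence, with $z=x-\beta$, completes the proof.
\end{proof}

\section{Analysis in the large-$\beta$ and small-$\beta$ regimes}\label{sec:regimes}

\subsection{Proofs in the large-$\beta$ regime}\label{ssec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The estimate for $\alpha$ is in Lemma~\ref{lem:alpha}. Let $f_0$ be the density of $\gamma_\alpha/\beta$. Since $(b+y)/(\beta+y)=1+O(\beta^{-2})$, Theorem~\ref{thm:main} gives, uniformly in $z>0$,
\begin{equation}\label{eq:largef}
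f(z)=(1+O(\beta^{-2}))\,c_\beta\,(1+z/\beta)^{2-\alpha}f_0(z),\qquad c_\beta=A_\beta\beta^{2-2\alpha}\Gamma(\alpha).
\end{equation}
Let $y\ge0$, and let $h>0$ be integrable on $(y,\infty)$ with $h(z)\e^{\beta z}$ nonincreasing. Under the probability density proportional to $h$ on $(y,\infty)$, the excess $z-y$ is stochastically smaller than $\gamma_1/\beta$. Also $1\le(\beta+z)/(\beta+y)\le1+(z-y)/\beta$. Hence, for $0\le\theta\le2$,
\begin{equation}\label{eq:excess}
1\le\frac{\int_y^\infty(1+z/\beta)^\theta h(z)\,dz}{(1+y/\beta)^\theta\int_y^\infty h(z)\,dz}\le\E(1+\gamma_1/\beta^2)^2=1+O(\beta^{-2}).
\end{equation}
Take $h=f_0$ and $\theta=2-\alpha$. The case $y=0$ gives $c_\beta=1+O(\beta^{-2})$, and general $y$ then gives \eqref{eq:large1}. The estimate for $A_\beta$ follows, since $\beta^{2\alpha}$ and $\alpha\Gamma(\alpha)$ are both $1+O(\beta^{-2})$.

For \eqref{eq:large2}, write
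\[
(1+z/\beta)^{-\alpha}f_0(z)=\frac{\e^{-\beta z}}{\Gamma(\alpha)\,z}\Big(\frac{\beta^2z}{\beta+z}\Big)^{\alpha}.
\]
Let $y_0=\exp(-\beta^{-3}\e^{\beta^2/2})$. For $\beta\ge2$ and $z\ge y_0$, the quantity $\beta^2z/(\beta+z)$ lies in $[y_0,\beta^2]$. Its $\alpha$-th power is therefore $1+O(\beta^{-2})$, by Lemma~\ref{lem:alpha}. Now apply \eqref{eq:excess} with $h(z)=\e^{-\beta z}/z$ and $\theta=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inter}]
By \eqref{eq:largef},
\[
\E Y^p=(1+O(\beta^{-2}))\,\frac{\Gamma(p+\alpha)}{\beta^p\,\Gamma(\alpha)}\,\E\big(1+\gamma_{p+\alpha}/\beta^2\big)^{2-\alpha},
\]
which gives (i). For (ii), fix $u>0$ and let $y=\e^{-u/\alpha}$. Then $\beta y\to0$, and $\prob(\gamma_\alpha<\beta y)\sim(\beta y)^\alpha/\Gamma(1+\alpha)\to\e^{-u}$. By \eqref{eq:large1}, $\prob(-\alpha\log Y\le u)\to1-\e^{-u}$, and (ii) follows from $\alpha\sim\beta\varphi(\beta)$. For $c<1/2$, part (iii) follows from \eqref{eq:large2} and the estimate $E_1(x)=\log(1/x)+O(1)$ for $x\le1$. For $c\ge1/2$ it follows from (ii), because $\beta\varphi(\beta)\e^{c\beta^2}\to\infty$.
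\end{proof}

\subsection{Proofs in the small-$\beta$ regime}\label{ssec:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\beta\le1$, so that $\alpha$ is bounded away from zero. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:smallf}
\prob(Y\le1)=O(A_\beta),\qquad f(y)=A_\beta\,y\e^{-\beta y}\big(1+O(1/y)\big)\quad\text{for }y\ge1.
\end{equation}
Integrating, we get $1=A_\beta(\beta^{-2}+O(\beta^{-1}))$, so $A_\beta=\beta^2(1+O(\beta))$. By \eqref{eq:S}, the conditional moment $\E[X^2\mid Y=y]=\int_0^\infty2xS(x,y)\,dx$ is bounded by an absolute constant, and it lies between $2y^{-2}-12y^{-4}$ and $2y^{-2}$. Hence
\[
\E X^2=O(A_\beta)+A_\beta\int_1^\infty\Big(\frac2y+O(y^{-2})\Big)\e^{-\beta y}\,dy=2\beta^2\log\frac1\beta+O(\beta^2).
\]
The identities \eqref{eq:mom} give $\E X=\beta$, $\E[XY]=\beta\E Y/2$ and $\E X^2=1+\beta^2-\beta\E Y/2$. Therefore
\[
2-\beta\E Y=2(\E X^2-\beta^2)=4\beta^2\log\frac1\beta+O(\beta^2).
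\]
This is the expansion of the mean. By Theorem~\ref{thm:order}(i), $\beta Y$ is stochastically smaller than $\gamma_2$, so $d_W(\beta Y,\gamma_2)$ equals the difference $2-\beta\E Y$ of the means.

In particular, $\beta Y\dto\gamma_2$ and $Y\to\infty$ in probability. By \eqref{eq:S},
\[
\e^{-u-u^2/y^2}\le\prob(XY>u\mid Y=y)\le\e^{-u}.
\]
So $(XY,\beta Y)$ converges to an independent pair $(\gamma_1,\gamma_2)$, which gives the joint limit. Finally, \eqref{eq:S} gives $\prob(X>x)\le\e^{-(x-\beta)_+^2/2}\,\E\e^{-xY}$, and \eqref{eq:smallf} gives $\E\e^{-xY}\le C\beta^2(1+(\beta+x)^{-2})$. This proves \eqref{eq:smallQ1}.
\end{proof}

\appendix

\section{Summary of required known results}\label{app:known}

\begin{theorem}[{\cite{Br20}; \cite[Theorems 2.1 and 3.3]{BM19}}]\label{thm:BM}
For every $\beta>0$, the process \eqref{eq:sde} has a unique stationary distribution $\pi$ on $(-\infty,0]\times(0,\infty)$. There are positive constants $c_1,c_2,c_3$, depending on $\beta$, such that for all sufficiently large $x$,
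\[
\pi(Q_1(\infty)<-x)\le\e^{-c_1x^2},\qquad \e^{-c_2x}\le\pi(Q_2(\infty)>x)\le\e^{-c_3x}.
\]
\end{theorem}

From these bounds we use only that $\pi$ has all moments and that $Q_2(\infty)$ is unbounded.

We also use classical facts about the problem
\[
u_t=u_{xx}+D(x,t)u_x+c(x,t)u+k(x,t),\qquad u_x(0,t)+h(t)u(0,t)=0,
\]
with smooth $D,c,k,h$. See~\cite[Chapter IV, \S5 and \S10]{LSU} and~\cite[Chapter 3]{PW}.

\begin{itemize}
\item[(P1)] Consider the problem on $[0,K]\times[t_0,t_1]$ with $u(K,t)=0$. Suppose that the initial datum is smooth and satisfies the boundary condition at $0$, and that both it and $k$ vanish near $x=K$. Then there is a unique solution, of class $C^{2,1}$ on the closed rectangle. The comparison principle holds for either sign of $h$. If $k=0$ and the initial datum is nonnegative and nonzero, then $u>0$ for $0\le x<K$ and $t>t_0$.
\item[(P2)] Local Schauder estimates hold up to the boundary $x=0$. In particular, a locally bounded family of solutions is relatively compact in $C^\infty_{\mathrm{loc}}$ away from the initial time and from $x=K$. Near the initial time, the local $C^{2+\delta,1+\delta/2}$ norm, $0<\delta<1$, is controlled by the supremum of the solution on a larger set and by the H\"older norms there of the coefficients and the compatible initial datum.
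\end{itemize}

\section{Proofs of the estimates for the auxiliary process}\label{app:aux}

Constants in this appendix may depend on $\beta$, $g$ and $R$.

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Put $u=t-s$ in \eqref{eq:Z}. For a standard Brownian motion $\widetilde B$, we see that $Z_t$ has the law of
\[
\sup_{s\ge0}\big\{\widetilde B(1-\e^{-2s})-\beta(1-\e^{-s})-\e^{-t}s\big\}.
\]
This is positive almost surely, by the behavior of $\widetilde B$ near zero. It is at most $\sup_{v\le1}\widetilde B(v)$, which has Gaussian tails. Since $s\ge(1-\e^{-2s})/2$, it is also at most $\sup_{v\ge0}\{\widetilde B(v)-\e^{-t}v/2\}$, which has the law of $\e^t\gamma_1$.

Choose $t_0<t$ with $2\theta\e^{t_0}<1$. Jensen's inequality for the probability measure $\e^{u-t_0}du$ on $(-\infty,t_0]$ gives
\[
\E\e^{2\theta I_{t_0}}\le\int_{-\infty}^{t_0}\e^{u-t_0}\,\E\exp\big(2\theta\e^{t_0}\e^{-u}Z_u\big)\,du\le\frac1{1-2\theta\e^{t_0}}.
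\]
Jensen's inequality on $[t_0,t]$ and the Gaussian bound give $\E\e^{2\theta(I_t-I_{t_0})}<\infty$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
Choose $t_0<t_1$ such that $g$ is supported in $\{\e^{-t_1}<y<\e^{-t_0}\}$. Then $U=0$ for $y\le\e^{-t_1}$. Skorokhod's formula gives
\[
\e^tZ^{s,x}_t=\max\Big\{\e^sx+\xi_t-\xi_s,\ \sup_{s\le u\le t}(\xi_t-\xi_u)\Big\}.
\]
Hence $Z^{s,0}_t\uparrow Z_t$ as $s\downarrow-\infty$, and $0\le Z^{s,x}_t-Z^{s,0}_t\le x\e^{s-t}$. It follows that $\int_s^tZ^{s,x}_u\,du\le x+I_t$. By Lemma~\ref{lem:Z}, $\e^{-\beta x}U$ is bounded.

Fix $K,\epsilon>0$. Almost surely, $\e^sK+\xi_{s+\epsilon}-\xi_s\to-\epsilon$ as $s\to-\infty$. Once this quantity is negative, the formula above shows that $Z^{s,x}=Z^{s,0}$ on $[s+\epsilon,\infty)$ for all $x\le K$. The time integrals of the two processes then differ by at most $K\epsilon$. Since $\epsilon$ is arbitrary, for each $t$ we have almost surely
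\[
Z^{s,x}_t\to Z_t,\qquad \int_s^tZ^{s,x}_u\,du\to I_t,
\]
uniformly in $x\le K$. The exponential weight in \eqref{eq:U} is at most $\e^{\beta K+\beta I_{t_1}}$ on the support of the integrand. Dominated convergence gives $\sup_{x\le K}|U(x,\e^{-s})-U_\infty(g)|\to0$.

For large $K$, use (P1), in the time $\log y$, to solve
\begin{equation}\label{eq:UK}
U^K_{xx}-(\beta+x+y)U^K_x-yU^K_y+\beta xU^K=-yg,\qquad U^K_x(0,y)=0,
\end{equation}
on $0\le x\le K$, with $U^K(K,y)=0$ and $U^K=0$ for $y\le\e^{-t_1}$. By It\^o's formula, $U^K$ is given by \eqref{eq:U} with the outer integral stopped when $Z^{s,x}$ hits $K$. Thus $U^K\uparrow U$. Since $U$ is locally bounded, (P2) shows that $U$ is smooth and satisfies \eqref{eq:UK}. Finally,
\[
\cL\big(\e^{\beta(y-x)}U\big)=\e^{\beta(y-x)}\big(U_{xx}-(\beta+x+y)U_x-yU_y+\beta xU\big),
\]
and $w_x+\beta w=\e^{\beta(y-x)}U_x$. This proves \eqref{eq:w}.
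\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $\vartheta$ be smooth and nonincreasing, equal to one on $[0,1/3]$ and to zero on $[2/3,\infty)$. By (P1), in the time $-\log y$, there is a solution $G^{R,K}$ of \eqref{eq:pde} on $[0,K]\times(0,R]$ with
\[
G^{R,K}(K,y)=0,\qquad G^{R,K}(x,R)=\vartheta(x/K)R^2\e^{-\beta R-Rx-x^2}.
\]
These solutions are nonnegative and increase with $K$. For $M=4R^2+2R\beta$, the function $\overline G=y^{-M}(1+\e^{-2Rx})$ satisfies $\cP\overline G\le0$ and $(\overline G_x+y\overline G)(0,y)\le0$ for $y\le R$. So $G^{R,K}\le C\overline G$ for all $K$.

By (P1) and (P2), $G^R=\lim_KG^{R,K}$ is a positive solution with the required initial value. It is of class $C^{2,1}$ for $y\le R$, smooth for $y<R$, and bounded on $[0,\infty)\times[\epsilon,R]$. Near a point $x_0\ge2$, rescale space by $1/x_0$ and time by $1/x_0^2$. The rescaled coefficients and initial datum have H\"older norms bounded independently of $x_0$. Hence (P2) gives $|G^R_x(x_0,y)|\le Cx_0$ for $\epsilon\le y\le R$, with $C$ depending also on $\epsilon$.

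It remains to prove the convergence. Take $g$ as in \eqref{eq:U}, and take $R$ and $K$ beyond its support. Put $F=G^{R,K}/y$, $w^K=\e^{\beta(y-x)}U^K$ and $D=x+y-\beta$. Then $yF_y=-(F_x+DF)_x$. At $x=0$ we have $F_x+DF=-\beta F$ and $w^K_x=-\beta w^K$, and at $x=K$ we have $F=w^K=0$. So integration by parts leaves no boundary terms, and
\[
y\frac d{dy}\int_0^KFw^K\,dx=-\int_0^KF\,\cL w^K\,dx=y\int_0^KF\,\e^{\beta(y-x)}g\,dx.
\]
Divide by $y$, integrate over $(0,R]$ and let $K\to\infty$. Monotone convergence gives
\[
\iint y^{-1}G^R\,\e^{\beta(y-x)}g\,dx\,dy=\int_0^\infty R\e^{-Rx-x^2}\,\e^{-\beta x}U(x,R)\,dx.
\]
As $R\to\infty$, the right side tends to $U_\infty(g)$ by Lemma~\ref{lem:U}. Comparison with \eqref{eq:rep2} proves the vague convergence.
\end{proof}

\section{Proofs of Lemmas \ref{lem:alpha} and \ref{lem:omega}}\label{app:eigen}

For $0\le a<1$, let $\Theta_a$ have density proportional to $u^{-a}\varphi(u-\beta)$ on $(0,\infty)$. Equation \eqref{eq:alpha} says that $\E\Theta_\alpha=\beta$.

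\begin{proof}[Proof of Lemma~\ref{lem:alpha}]
We have $\frac d{da}\E\Theta_a=-\operatorname{Cov}(\Theta_a,\log\Theta_a)<0$. Also $\E\Theta_0>\beta$, and $\E\Theta_a\to0$ as $a\uparrow1$. This gives existence and uniqueness, and the implicit function theorem gives continuity. By \eqref{eq:alpha},
\[
\int_1^\infty\varphi(u)\,du\le\int_0^\infty u^{1-\alpha}\varphi(u-\beta)\,du=\beta\int_0^\infty u^{-\alpha}\varphi(u-\beta)\,du\le\frac{2\beta}{1-\alpha},
\]
so $1-\alpha=O(\beta)$.

For large $\beta$, consider the increasing function
\[
T(a)=\int_0^\infty\big(1-(u/\beta)^{-a}\big)(u-\beta)\varphi(u-\beta)\,du.
\]
Equation \eqref{eq:alpha} is equivalent to $T(\alpha)=\varphi(\beta)$. Let $0<a\le1/2$ and $z=u-\beta$. For $|z|\le\beta/2$,
\[
1-(u/\beta)^{-a}=a\Big(\frac z\beta-\frac{(1+a)z^2}{2\beta^2}+O\Big(\frac{|z|^3}{\beta^3}\Big)\Big).
\]
The quadratic term contributes zero to $T(a)$, by symmetry. For $|z|>\beta/2$, the bound $|1-(u/\beta)^{-a}|\le a|\log(u/\beta)|(1+\sqrt{\beta/u})$ shows that the contribution is $O(a\e^{-\beta^2/9})$. Thus
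\[
T(a)=\frac a\beta\,(1+O(\beta^{-2}))\qquad\text{uniformly in }0<a\le1/2.
\]
For large $\beta$ this gives $T(1/2)>\varphi(\beta)$, hence $\alpha<1/2$, and then $\alpha=(1+O(\beta^{-2}))\beta\varphi(\beta)$. The last assertion follows from continuity, positivity and the behavior at the two ends.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:omega}]
Since $\omega(x)=\E\e^{-x\Theta_\alpha}$, the function $\omega$ is positive and log-convex, with $\omega(0)=1$ and $-\beta=\omega'(0)\le\omega'<0$. Jensen's inequality gives $\omega(x)\ge\e^{-\beta x}$. With $c$ the normalizing constant of the density of $\Theta_\alpha$, integration by parts gives
\[
\omega''+(\beta-x)\omega'=-c\int_0^\infty u^{1-\alpha}\,\partial_u\big(\e^{-xu}\varphi(u-\beta)\big)\,du=(1-\alpha)\omega.
\]
Hence $\omega'+(\beta-x)\omega+\alpha\psi$ has derivative zero. It vanishes at $x=0$, and (i) follows.

By (i), $\rho=x-\beta-\omega'/\omega$, so log-convexity gives $\rho'\le1$. Differentiating $\rho=\alpha\psi/\omega$ gives
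\[
\rho'=\alpha-\rho\,\omega'/\omega=\alpha+\rho(\rho-x+\beta).
\]
The first form shows that $\rho'\ge\alpha$, and differentiating the second gives the equation in (ii).

Since $\rho\ge0$, we have $(\log\omega)'\le x-\beta$. Together with $\omega'<0$, this gives the upper bound on $\omega$ in (iii). The same two signs give $\rho\ge(x-\beta)_+$, which completes (iii). Finally, $\psi(x)-x\omega(x)=\int_0^xu|\omega'(u)|\,du$ and $|\omega'|\le\beta$, which gives (iv).
\end{proof}

\end{document}
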